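\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}
\newtheorem{example}[thm]{Example}

\newcommand{\f}{\mathcal{F}}
\newcommand{\g}{\mathcal{G}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bA}{\boldsymbol{A}}
\newcommand{\bB}{\boldsymbol{B}}
\newcommand{\bD}{\boldsymbol{D}}
\newcommand{\bS}{\boldsymbol{S}}
\newcommand{\bW}{\boldsymbol{W}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\KL}{KL}
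\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{On set systems without a cluster of nearly minimal union}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A $(d,k,s)$-cluster consists of $d+1$ sets of size $k$ that have no common element and together cover at most $s$ points. We prove that for every $d\ge2$ there is a constant $C$ such that, for all $d+1\le k\le\frac{d}{d+1}n$ and all $s\ge\frac{d+1}{d}k+C\log(n/k)$, the stars are the only largest families of $k$-subsets of $[n]$ without a $(d,k,s)$-cluster. The logarithmic term is optimal up to the value of $C$. This proves a conjecture of Lifshitz in a strong form. When $k$ is linear in $n$, it replaces the term $\zeta k$ in his theorem by a constant.

For $d=2$, the case originally raised by Katona, we also find the sharp constant. If $n/k$ and $k/\log n$ tend to infinity, then the least $s$ for which the star is extremal is $\frac32k+(\frac12+o(1))\log_\varphi(n/k)$, where $\varphi$ is the golden ratio.
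\end{abstract}

\maketitle

\section{Introduction}

As usual, $[n]=\{1,\ldots,n\}$, and $\binom{X}{k}$ is the collection of $k$-subsets of a set $X$. A \emph{star} in $\binom{[n]}{k}$ consists of the $\binom{n-1}{k-1}$ sets through one fixed point. Logarithms are natural unless a base is shown.

The Erd\H{o}s--Ko--Rado Theorem \cite{EKR} says that for $k\le n/2$, a subfamily of $\binom{[n]}{k}$ that is larger than a star has two disjoint members. Frankl extended this to \emph{$(d+1)$-wise intersecting} families, in which every $d+1$ members have a common point.

\begin{thm}[Frankl \cite{Fr76}]
If $k\le\frac{d}{d+1}n$, then every $(d+1)$-wise intersecting family in $\binom{[n]}{k}$ has at most $\binom{n-1}{k-1}$ members.
\end{thm}

Thus a family larger than a star contains $d+1$ sets with no common point. We ask how small their union can be made.

\subsection{Set families without a small cluster}

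From now on $d\ge2$ and $d+1\le k\le\frac{d}{d+1}n$.

\begin{defn}
Distinct $k$-sets $A_0,\ldots,A_d$ form a \emph{$(d,k,s)$-cluster} if they have empty intersection and their union has at most $s$ elements.
\end{defn}

Let $f(d,k,s,n)$ be the maximum size of a subfamily of $\binom{[n]}{k}$ with no $(d,k,s)$-cluster. It is non-increasing in $s$, and the star shows that it is at least $\binom{n-1}{k-1}$.

\begin{problem}\label{prob:main}
Determine the least integer $s=s^*(d,k,n)$ for which $f(d,k,s,n)=\binom{n-1}{k-1}$.
\end{problem}

Each point lies in at most $d$ members of a cluster, so $s^*\ge\frac{d+1}{d}k$.

The case $d=2$ goes back to Katona. Frankl and F\"uredi \cite{FF} showed that $s^*(2,k,n)=2k$ when $n$ is large in terms of $k$. Mubayi \cite{Mu} proved that $s^*(2,k,n)\le2k$ always holds, and conjectured the same for every $d$. After several partial results, Currier proved this conjecture.

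\begin{thm}[Currier \cite{Cu1}]\label{thm:currier}
We have $f(d,k,2k,n)=\binom{n-1}{k-1}$, and only stars attain this value.
\end{thm}

Much less was known below $2k$. Lifshitz \cite{Li} proved that $s^*\le(\frac{d+1}{d}+\zeta)k$ when $k\ge\zeta n$ and $n\ge n_0(d,\zeta)$. Filmus, Golubev and Lifshitz \cite{FGL} proved that $s^*(2,k,n)=\frac32k$ when $k$ is even and $n<2k$. For sublinear $k$, Lifshitz proposed the following.

\begin{conjecture}[{Lifshitz \cite[Conjecture 6.1]{Li}}]\label{conj}
For all $d$ and $\zeta>0$ there is a constant $C$ such that, whenever $C\log n\le k\le\frac{d}{d+1}n$, the stars are the only largest subfamilies of $\binom{[n]}{k}$ with no $(d,k,(\frac{d+1}{d}+\zeta)k)$-cluster.
\end{conjecture}

Our first result covers every $k$, and replaces $\zeta k$ by a term that depends only on the density of the star.

\begin{thm}\label{thm:main}
For every $d\ge2$ there exists $C=C(d)$ with the following property. Let $d+1\le k\le\frac{d}{d+1}n$ and
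\[
s\ge\frac{d+1}{d}k+C\log\frac nk .
\]
If $\f\subseteq\binom{[n]}{k}$ has no $(d,k,s)$-cluster, then $|\f|\le\binom{n-1}{k-1}$, and equality holds only for stars. In particular, Conjecture \ref{conj} holds, with the constant $C(d)/\zeta$.
\end{thm}

For $k\ge\zeta n$ we thus obtain a cluster whose union is within an additive constant of the smallest possible size. A variant of the complete $k$-partite family used in \cite{FF} shows that the logarithm is needed.

\begin{example}\label{ex:partite}
Let $m=\min\{k,\lfloor\log(n/k)\rfloor\}$, and suppose that $m\ge1$. Give the points of $[n]$ independent uniformly random colors from $[k]$. Let $\f$ consist of the $k$-sets having exactly one point of each of the colors $1,\ldots,m$. A given $k$-set lies in $\f$ with probability
\[
\frac{k!}{(k-m)!}\cdot\frac{(k-m)^{k-m}}{k^k}=\prod_{j=k-m+1}^{k}\Big(1-\frac1j\Big)^{j-1}>e^{-m}\ge\frac kn ,
\]
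so $|\f|>\binom{n-1}{k-1}$ for some coloring. A cluster in $\f$ covers at least two points of each of the first $m$ colors, and at least $\frac{d+1}{d}(k-m)$ other points. Hence $s^*\ge\frac{d+1}{d}k+\frac{d-1}{d}m$.
\end{example}

Together with Theorems \ref{thm:currier} and \ref{thm:main}, this gives
\[
s^*(d,k,n)=\frac{d+1}{d}k+\Theta_d\Big(\min\Big\{k,\log\frac nk\Big\}\Big)\qquad\text{for all }n\ge3k,
\]
and $s^*=\frac{d+1}{d}k+O_d(1)$ for $n<3k$. In Katona's case we determine the constant as well. Let $\varphi=\frac{1+\sqrt5}{2}$.

\begin{thm}\label{thm:katona}
Let $3\le k\le n/3$ and $L=\log(n/k)$. Then, with absolute implied constants,
\[
-O\big(\log L+Le^{-k/(5L)}\big)\le s^*(2,k,n)-\frac32k-\frac12\log_\varphi\frac nk\le O(\log L).
\]
\end{thm}

The error is $o(L)$ when $L$ and $k/L$ tend to infinity, and it is $O(\log\log(n/k))$ when $k\ge5L\log L$. The proof also gives stability.

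\begin{thm}\label{thm:stability}
For every $d\ge2$ there exists $C$ with the following property. Let $C\log(n/k)\le k\le\frac{d}{d+1}n$, let $s\ge\frac{d+1}{d}k+C\log(n/k)$, and let $\epsilon\ge0$. If $\f\subseteq\binom{[n]}{k}$ has no $(d,k,s)$-cluster and $|\f|\ge(1-\epsilon)\binom{n-1}{k-1}$, then $|\f\triangle\cS|\le C\epsilon\binom{n-1}{k-1}$ for some star $\cS$.
\end{thm}

\subsection{Set families without a small simplex}

A \emph{$d$-simplex} consists of $d+1$ sets with no common point, any $d$ of which do have one. The Erd\H{o}s--Chv\'atal conjecture asserts that every family larger than a star contains a $d$-simplex. It was proved for $n\ge n_0(d)$ by Keller and Lifshitz \cite{KL}, and in general in a recent preprint of Huang \cite{Hu}. Keevash and Mubayi \cite{KM} conjectured that the simplex can be found on at most $2k$ points. Following Lifshitz \cite{Li} and Currier \cite{Cu2}, this was proved in a recent preprint of Wu and Feng \cite{WF}.

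A cluster on fewer than $\frac{d}{d-1}k$ points is a simplex. So once $k/\log(n/k)$ is large in terms of $d$, Theorem \ref{thm:main} lowers the number of points from $2k$ to $\frac{d+1}{d}k+O_d(\log(n/k))$.

\subsection{The proof method}

We sample $d+1$ members of the family simultaneously, one point at a time, and use the chain rule for relative entropy to count the points at which the sampling goes wrong. This type of coupling is due to Marton \cite{Ma}. The golden ratio is the one in Frankl's bound for $3$-wise $t$-intersecting families (see \cite{Fr87}). Green and Tao \cite[Section 3]{GT} used that approach to show that a sum of three dense subsets of $\mathbb F_2^n$ comes close to every vector. Our Proposition \ref{prop:near}(2) is a counterpart of this fact for uniform families.

For $k$ linear in $n$ we follow the junta scheme of \cite{Li}, with a new embedding lemma. Near $k=\frac{d}{d+1}n$ we use a stability version of the spectral argument of \cite{FGL}.

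\section{Exceptional points and proof sketch}

\begin{defn}
A point is \emph{exceptional} for sets $A_0,\ldots,A_d$ if the number of indices $j$ for which it lies in $A_j$ is neither $0$ nor $d$. A family is \emph{$t$-free} if it has no members $A_0,\ldots,A_d$, distinct or not, with empty intersection and at most $t$ exceptional points.
\end{defn}

\begin{lem}\label{lem:free}
Let $t<k/(d-1)^2$. A $k$-uniform family with no $(d,k,\frac{d+1}{d}k+\frac{d-1}{d}t)$-cluster is $t$-free.
\end{lem}

\begin{proof}
Let $A_0,\ldots,A_d$ have empty intersection, union $U$, and at most $t$ exceptional points. Counting incidences gives $(d+1)k\ge d|U|-(d-1)t$, so $|U|\le\frac{d+1}{d}k+\frac{d-1}{d}t<\frac{d}{d-1}k$. Any $d$ of the sets therefore have a common point. Hence the sets are distinct, and they form a cluster.
\end{proof}

All our upper bounds come from the following statement.

\begin{thm}\label{thm:tech}
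For every $d\ge2$ there exist $C,c,k_0>0$ with the following property. Let $k_0\le k\le\frac{d}{d+1}n$ and $L=\log(n/k)$. Suppose that either $t\ge CL$, or
\[
d=2,\qquad n\ge3k,\qquad t\ge\frac{L}{\log\varphi}+C\log L .
\]
Then for every $t$-free family $\f\subseteq\binom{[n]}{k}$ there is a star $\cS$ with $|\f|\le|\cS|-c|\f\triangle\cS|$.
\end{thm}

The proof has three parts.

\textbf{Finding sets with few exceptional points.} A family of density $\mu$ in $\binom{[2k]}{k}$ has $d+1$ members with $O(1+\log(1/\mu))$ exceptional points. These members may still have common points, as they must if the family is a star.

\textbf{Removing the common points when $k/n$ is small.} We apply the first part inside a random $2k$-set, and then exchange the common points of one member for points outside that set. The members that do not allow such an exchange are counted by their $(k-1)$-subsets, up to a small error. This identifies a nearby star. Repeating the count relative to that star gives the exact result.

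\textbf{Avoiding common points when $k$ is linear in $n$.} The coupling can avoid a common point unless two of the sampled sets become biased at the same step. For regular families, hypercontractivity shows that this rarely happens.

\subsection{Notations}

Implied constants may depend on $d$. Random sets are written in bold. For $\f\subseteq\binom Xk$ and $B\subseteq J\subseteq X$, put
\[
\mu(\f)=|\f|\Big/\binom{|X|}{k},\qquad \f_J^B=\Big\{A\in\binom{X\setminus J}{k-|B|}:A\cup B\in\f\Big\}.
\]
Relative entropy is denoted by $\KL(\cdot\|\cdot)$. For numbers $p,q\in[0,1]$, $\KL(p\|q)$ refers to the corresponding Bernoulli distributions. Pinsker's inequality says that $\KL(p\|q)\ge2(p-q)^2$.

Given $\f\subseteq\binom{[n]}{k}$, we write $\rho=k/n$, $L=\log(1/\rho)$, and
\[
\cA=\f_{\{1\}}^{\varnothing},\qquad\cB=\f_{\{1\}}^{\{1\}},\qquad\cM=\binom{[n]\setminus\{1\}}{k-1}\setminus\cB,\qquad\alpha=\mu(\cA),\qquad\beta=\mu(\cM).
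\]
The star $\cS$ centered at $1$ satisfies $|\f\setminus\cS|\le\alpha|\cS|/\rho$ and $|\cS\setminus\f|=\beta|\cS|$. To prove Theorem \ref{thm:tech} it is therefore enough to find $\delta,c>0$ such that, after relabeling $[n]$,
\begin{equation}\label{eq:goal}
|\f|\ge(1-\delta)\binom{n-1}{k-1}\quad\text{implies}\quad\alpha\le(1-c)\rho\beta .
\end{equation}
Indeed, the conclusion of \eqref{eq:goal} gives $|\cS|-|\f|\ge c|\cS\setminus\f|\ge\frac c2|\f\triangle\cS|$. If its hypothesis fails, then $|\cS|-|\f|\ge\frac\delta2|\f\triangle\cS|$.

We shall use the following \emph{standard configuration} several times. Let $A$ be an $r$-set, let $u=\lceil r/d\rceil$, and let $Y$ be a $u$-set disjoint from $A$. Cover $A$ by $d$ subsets of size $u$, and apply a uniformly random permutation of $A$ to obtain $\boldsymbol Z_1,\ldots,\boldsymbol Z_d$. At most $du-r\le d-1$ points are covered more than once. Hence the $r$-sets
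\begin{equation}\label{eq:standard}
A,\quad(A\setminus\boldsymbol Z_1)\cup Y,\quad\ldots,\quad(A\setminus\boldsymbol Z_d)\cup Y
\end{equation}
have empty intersection and at most $d-1$ exceptional points. Each $\boldsymbol Z_j$ is uniform in $\binom Au$.

\section{Consequences of the chain rule and of hypercontractivity}

\subsection{Sampling one point at a time}

Let $X$ be an ordered set of size $N$, and let $\bA$ be a uniformly random member of $\g\subseteq\binom Xr$. Let $x_i$ indicate whether the $i$th point lies in $\bA$, and put
\[
p_i=\Pr[x_i=1\mid x_1,\ldots,x_{i-1}],\qquad q_i=\frac{r-x_1-\cdots-x_{i-1}}{N-i+1}.
\]
Thus $q_i$ is what $p_i$ would be if $\g$ were all of $\binom Xr$. The chain rule and Pinsker's inequality give
\begin{equation}\label{eq:chain}
2\sum_i\E(p_i-q_i)^2\le\sum_i\E\KL(p_i\|q_i)=\log\frac1{\mu(\g)} .
\end{equation}
Note that $q_i$ is the density of $\bA$ among the last $m=N-i+1$ points. So if $(x_1,\ldots,x_N)$ is uniform among all words with $r$ ones, the standard hypergeometric estimates \cite{Ho} give
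\begin{equation}\label{eq:hoeffding}
\E(q_i-r/N)^2\le\frac1m,\qquad\Pr\big[|q_i-r/N|\ge\lambda\big]\le2e^{-2\lambda^2m}.
\end{equation}

Now take families $\g_0,\ldots,\g_d$ whose ordered ground sets begin with the same ordered set $V$, and define $x_{j,i},p_{j,i},q_{j,i}$ as above for each $\g_j$. In a \emph{sequential coupling}, at step $i\le|V|$ we draw $(x_{0,i},\ldots,x_{d,i})$ from a distribution with means $(p_{0,i},\ldots,p_{d,i})$. This distribution may depend on the history. After step $|V|$ we complete each set according to its conditional law. Given the history at any time, $\bA_j$ is uniform among the members of $\g_j$ that agree with its own revealed bits. In particular, $\bA_j$ is uniform in $\g_j$.

The next two lemmas supply the distributions for a single step.

\begin{lem}\label{lem:tight}
Let $0<\zeta\le\rho\le\frac{d}{d+1}-\zeta$, and suppose that $|p_j-\rho|\le\frac{\zeta}{6d}$ for $j=0,\ldots,d$. Then there is a distribution on $\{0,1\}^{d+1}$ with means $p_0,\ldots,p_d$ that is supported on the vectors of weight $0$ or $d$, and gives each vector of weight $d$ probability at least $\frac{\zeta}{2d}$.
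\end{lem}

\begin{proof}
Let $\sigma=\frac1d\sum_jp_j\le1$. Give the zero vector probability $1-\sigma$. Give the vector whose only zero is in place $j$ probability $\sigma-p_j\ge\frac\rho d-3\cdot\frac{\zeta}{6d}\ge\frac{\zeta}{2d}$. The latter probabilities sum to $\sigma$, so the $j$th mean is $p_j$.
\end{proof}

Put $\psi=\varphi/2$. Since $2\psi=\varphi$ and $2(1-\psi)=\varphi^{-2}$, every $y\in[0,1]$ satisfies
\begin{equation}\label{eq:golden}
\KL(y\|\tfrac12)=\KL(y\|\psi)+(3y-2)\log\varphi .
\end{equation}

\begin{lem}\label{lem:odd}
For every $p=(p_0,p_1,p_2)\in[0,1]^3$ there is a distribution on $\{0,1\}^3$ with mean $p$ under which the probability of odd weight is at most
\[
\min\Big\{\frac{1}{3\log\varphi}\sum_{j=0}^2\KL(p_j\|\tfrac12),\ \ |p_1-\tfrac12|+|p_2-\tfrac12|\Big\}.
\]
\end{lem}

\begin{proof}
The cube is the union of the tetrahedron spanned by its even vertices and the four corners $\{p:\|p-z\|_1\le1\}$, where $z$ is an odd vertex. In the tetrahedron the probability can be taken to be $0$. In the corner at $z$, the point $p$ is a convex combination of $z$ and its three even neighbors, and the coefficient of $z$ is
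\[
1-\|p-z\|_1=\frac13\sum_j(3y_j-2),\qquad\text{where }y_j=1-|p_j-z_j|\in\{p_j,1-p_j\}.
\]
The first bound follows from \eqref{eq:golden}. The second follows from $|p_j-z_j|\ge\frac12-|p_j-\frac12|$.
\end{proof}

\subsection{Dense families contain sets with few exceptional points}

\begin{prop}\label{prop:near}
Let $|S|=2k$, and let each of $\g_0,\ldots,\g_d$ be a nonempty subfamily of $\binom Sk$ or of $\binom{S}{k-1}$. Put $\ell=2+\sum_j\log(1/\mu(\g_j))$. Then there are sets $A_j\in\g_j$ whose number of exceptional points is at most
\begin{enumerate}
\item $O(\ell)$, for every $d$;
\item $\frac{\ell}{3\log\varphi}+O(\log\ell)$, if $d=2$;
\item $O(\ell^{2/3})$, if $d=2$ and $\mu(\g_1),\mu(\g_2)\ge\frac12$.
\end{enumerate}
\end{prop}

\begin{proof}
Order $S$ uniformly at random, and then run a sequential coupling with $V=S$. The estimate \eqref{eq:chain} holds for each order. After averaging over the order, each word $(x_{j,i})_i$ is uniform among the words of its weight, so \eqref{eq:hoeffding} applies too. Write $m=2k-i+1$. The density of each $\bA_j$ in $S$ is within $1/m$ of $\frac12$. Hence, for $0<\lambda\le1$,
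\begin{equation}\label{eq:qhalf}
\E(q_{j,i}-\tfrac12)^2=O(1/m),\qquad\Pr\big[|q_{j,i}-\tfrac12|\ge\lambda\big]=O(e^{-2\lambda^2m}).
\end{equation}
If $|p_{j,i}-\frac12|>\lambda$, then $|p_{j,i}-q_{j,i}|$ or $|q_{j,i}-\frac12|$ exceeds $\lambda/2$. So \eqref{eq:chain} and \eqref{eq:qhalf} give
\begin{equation}\label{eq:phalf}
\sum_i\Pr\big[|p_{j,i}-\tfrac12|>\lambda\big]=O\Big(\frac{1+\log(1/\mu(\g_j))}{\lambda^2}\Big).
\end{equation}

\textbf{Proving (1).} Call step $i$ \emph{bad} if $|p_{j,i}-\frac12|>\frac1{36d}$ for some $j$, and let $b_i$ be the indicator of this event. By \eqref{eq:phalf}, $\sum_i\E b_i=O(\ell)$. At every other step we use Lemma \ref{lem:tight} with $\rho=\frac12$ and $\zeta=\frac16$, which creates no exceptional point. This proves (1), whatever distributions are used at bad steps. When $d=2$ we use Lemma \ref{lem:odd} at bad steps.

\textbf{Proving (2).} It suffices to show that for each $j$,
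\begin{equation}\label{eq:two}
\sum_i\E\big[b_i\KL(p_{j,i}\|\tfrac12)\big]\le\log\frac1{\mu(\g_j)}+O(\log\ell).
\end{equation}
We drop the index $j$. The inequality $\log y\le y-1$ gives
\[
\KL(p_i\|\tfrac12)\le\KL(p_i\|q_i)+(2p_i-1)(2q_i-1).
\]
The terms $\KL(p_i\|q_i)$ contribute at most $\log(1/\mu(\g_j))$ by \eqref{eq:chain}. It remains to bound the second terms.

When $m\le\ell^3$, we first replace $b_i$ by $1$ in \eqref{eq:two}. Since $q_i$ is determined by the earlier bits and the word is uniform,
\[
\E(2p_i-1)(2q_i-1)=\E(2x_i-1)(2q_i-1)=\E(2q_i-1)^2=O(1/m).
\]
These terms sum to $O(\log\ell)$. When $m>\ell^3$, we use
\[
\E\big[b_i|2q_i-1|\big]\le\frac2\ell\,\E b_i+\Pr\big[|q_i-\tfrac12|\ge1/\ell\big].
\]
By \eqref{eq:qhalf}, these terms sum to $O(1)+O(\ell^2e^{-2\ell})=O(1)$. This proves \eqref{eq:two}.

\textbf{Proving (3).} If $p_{1,i}$ and $p_{2,i}$ are both within $\lambda$ of $\frac12$, then step $i$ creates an exceptional point with probability at most $2\lambda b_i$. By \eqref{eq:phalf}, the expected number of other steps is $O(\lambda^{-2})$. So the expected number of exceptional points is $O(\lambda\ell+\lambda^{-2})$. Take $\lambda=\ell^{-1/3}$.
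\end{proof}

\subsection{Hypercontractivity for pairs of sets}

\begin{lem}\label{lem:twopoint}
For each $\eta>0$ there exists $\gamma\in(\frac12,1)$ with the following property. Let $x,y$ be random bits. Suppose that they are independent, or that $(x,y)$ takes each of the values $(1,1),(1,0),(0,1)$ with probability at least $\eta$. Then all $a,b\colon\{0,1\}\to[0,\infty)$ satisfy
\[
\E\big[a(x)^\gamma b(y)^\gamma\big]\le\big(\E a(x)\,\E b(y)\big)^\gamma .
\]
\end{lem}

\begin{proof}
For independent bits this is Jensen's inequality. In the other case, each bit takes each value with probability at least $\eta$. By compactness, the correlation of $x$ and $y$ is at most some $\sigma=\sigma(\eta)<1$ in absolute value. For $g=a(x)^\gamma$ and $h=b(y)^\gamma$ we get
\[
\E gh\le\E g\,\E h+\sigma\sqrt{\Var g\Var h}\le\big((\E g)^2+\sigma\Var g\big)^{1/2}\big((\E h)^2+\sigma\Var h\big)^{1/2}.
\]
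The hypercontractive inequality for a biased bit \cite[Chapter 10]{OD} states that $(\E g)^2+\sigma\Var g\le\|g\|_{q/(q-1)}^2$ whenever $q>2$ and $\sigma\le\eta^{1-2/q}/(q-1)$. This condition holds for $q$ close enough to $2$. Take $\gamma=(q-1)/q$.
\end{proof}

\begin{lem}\label{lem:slice}
For each $\eta>0$ there exist $\gamma\in(\frac12,1)$ and $C$ with the following property. Let $(\bA,\bB)$ be a uniformly random pair of subsets of an $N$-set with prescribed values of $|\bA\cap\bB|$, $|\bA\setminus\bB|$ and $|\bB\setminus\bA|$, all at least $\eta N$. Then, for all families $\g,\h$ of sets of the corresponding sizes,
\[
\Pr[\bA\in\g,\ \bB\in\h]\le C\big(\mu(\g)\mu(\h)\big)^\gamma .
\]
\end{lem}

\begin{proof}
Given an order of the ground set, let $E_m$ be the event that each of $\bA\cap\bB$, $\bA\setminus\bB$, $\bB\setminus\bA$ contains at least $\eta m/2$ of the last $m$ points. Let $E$ be the intersection of the $E_m$ over $m_0<m\le N$. By \eqref{eq:hoeffding}, we can choose $m_0=m_0(\eta)$ so that, for each fixed pair, $E$ holds for at least half of the orders. So we may fix an order for which
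\[
\Pr[\bA\in\g,\ \bB\in\h]\le2\Pr[\bA\in\g,\ \bB\in\h,\ E].
\]

Let $a_i$ and $b_i$ be the probabilities of $\bA\in\g$ and of $\bB\in\h$, given both sets on the first $i$ points. This information determines $E_{N-i}$. Given it, $a_{i+1}$ depends only on the next bit of $\bA$, and $b_{i+1}$ only on the next bit of $\bB$. Lemma \ref{lem:twopoint}, applied with $\eta/2$, shows that
\[
M_i=(a_ib_i)^\gamma\,\mathbf 1[E_m\text{ holds for all }m>N-i]
\]
is a supermartingale. It starts at $(\mu(\g)\mu(\h))^\gamma$. At time $i=\max\{0,N-m_0\}$, each of $a_i,b_i$ is either $0$ or at least $2^{-m_0}$. So at that time $M_i\ge4^{-m_0}$ whenever $\bA\in\g$, $\bB\in\h$ and $E$ holds. The lemma follows with $C=2\cdot4^{m_0}$.
\end{proof}

\begin{cor}\label{cor:unbalanced}
For each $\zeta>0$ there exist $C,c>0$ with the following property. Let $k\ge2d$, let $1\notin X$, and suppose that $k+\lceil k/d\rceil-1\le|X|\le k/\zeta$. Let $\g\subseteq\binom Xk$ and $\h\subseteq\binom{X}{k-1}$ be such that
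\[
\g\cup\Big\{B\cup\{1\}:B\in\binom{X}{k-1}\setminus\h\Big\}
\]
is $d$-free. Then $\mu(\g)\le C\mu(\h)^{1+c}$.
\end{cor}

\begin{proof}
Let $u=\lceil k/d\rceil$. Form the configuration \eqref{eq:standard} from a uniform $\bA\in\binom Xk$, with $Y$ consisting of $1$ and $u-1$ random points of $X\setminus\bA$. Write its last $d$ sets as $\bB_j\cup\{1\}$, with $\bB_j\in\binom{X}{k-1}$. If $\bA\in\g$, then some $\bB_j$ lies in $\h$. Each pair $(\bA,\bB_j)$ is as in Lemma \ref{lem:slice}, with prescribed values $k-u,\,u,\,u-1$, all at least $\frac{k}{2d}$. Hence $\mu(\g)\le dC(\mu(\g)\mu(\h))^\gamma$. Rearranging gives the claim, with $1+c=\gamma/(1-\gamma)$.
\end{proof}

\section{Proof of the exact and stability results when $k/n$ is small}

\begin{prop}\label{prop:small}
There exist $C_1,\rho_0,\delta,c>0$, depending only on $d$, with the following property. Let $k\ge2d$ and $\rho\le\rho_0$. Put $t=C_1L$ if $d\ge3$, and $t=L/\log\varphi+C_1\log L$ if $d=2$. Then every $t$-free family $\f\subseteq\binom{[n]}{k}$ satisfies \eqref{eq:goal} after relabeling $[n]$.
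\end{prop}

In this section $k\ge 2d$ and $\rho\le\frac1{10}$. The set $X$ is either $[n]$ or $[n]\setminus\{1\}$, and
\[
\rho'=\frac{k}{n-2k}=\rho+O(\rho^2).
\]

\subsection{Movable sets}

Let $\h$ be an $r$-uniform family, and let $A\in\h$ be contained in a set $S$. The \emph{order} of $A$ in $(\h,S)$ is the least size of a set $I\subseteq A$ such that no $A'\in\h$ satisfies $A'\cap S=A\setminus I$. It is $\infty$ if there is no such $I$, and it is never $0$. If $I$ attains the minimum, we call $A\setminus I$ a \emph{witness} for $A$. We say that $A$ is \emph{movable} in $(\h,S)$ if its order exceeds $t$. Missing traces of this kind appear in the Frankl--Pach theorem \cite{FP}, and exchanges of a single point are central to \cite{Cu1}.

Suppose that $A_0,\ldots,A_d\subseteq S$ have at most $t$ exceptional points, and that some $A_j$ is movable in $(\h,S)$. Their intersection $I$ has at most $t$ points, so we can replace $A_j$ by a set $A'\in\h$ with $A'\cap S=A_j\setminus I$. The points of $I$ cease to be exceptional, and the $|I|$ new points become exceptional. \emph{The new sets thus have empty intersection and at most $t$ exceptional points.} We call this operation \emph{moving} $A_j$.

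\begin{lem}\label{lem:order}
Let $r\in\{k-1,k\}$, $\h\subseteq\binom{[n]}{r}$ and $1\le i\le r$. Call a pair $(D,W)$ of disjoint subsets of $X$, of sizes $r-i$ and $2k-r$, \emph{critical} if $D$ is a witness for some $A\subseteq X\setminus W$ of order $i$ in $(\h,A\cup W)$. Let $(\bD,\bW)$ be a uniformly random disjoint pair of these sizes, and let $\bA\subseteq\bS\subseteq X$ be uniformly random sets of sizes $r$ and $2k$. Then
\[
\Pr[\bA\in\h\text{ and }\bA\text{ has order }i\text{ in }(\h,\bS)]\le(i\rho')^i\Pr[(\bD,\bW)\text{ is critical}].
\]
\end{lem}

\begin{proof}
We first show that a critical pair $(D,W)$ arises from at most $i^i$ sets $A$. Consider the $i$-uniform family
\[
\mathcal K=\{A'\setminus D:A'\in\h,\ D\subseteq A',\ A'\cap W=\varnothing\}.
\]
Let $A=D\cup I$ be one of the sets in question. Since $D$ is a witness, $I$ meets every member of $\mathcal K$. Since the order is exactly $i$, for each $y\in I$ some member of $\mathcal K$ meets $I$ in $y$ alone. So no proper subset of $I$ meets every member of $\mathcal K$.

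We now use the branching argument of Erd\H{o}s and Lov\'asz \cite{EL}. Given a proper subset of $I$, take the first member of $\mathcal K$ disjoint from it. One of its $i$ points is a further point of $I$. Starting from the empty set, this leaves at most $i^i$ possibilities for $I$.

Finally, for each $W$ put $N=|X\setminus W|$. Then $\binom{N}{r-i}/\binom Nr\le\big(\frac{r}{N-r+1}\big)^i\le(\rho')^i$. The lemma follows by averaging over $W$.
\end{proof}

\subsection{Most $(k-1)$-sets are extended by the same point}

For a $(k-1)$-set $D$, let $v(D)$ be the least $v\in[n]\setminus D$ with $D\cup\{v\}\in\f$. Put $v(D)=0$ if there is none.

\begin{lem}\label{lem:shadow}
Let $\f\subseteq\binom{[n]}{k}$ be $2d$-free, and let $\bD,\bD'$ be independent and uniform in $\binom{X}{k-1}$. Then
\[
\Pr[v(\bD)\ne v(\bD')]\le2d(d+1)\big(\Pr[v(\bD)=0]+2\rho\Pr[v(\bD)\in X]\big).
\]
\end{lem}

\begin{proof}
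Let $u=\lceil(k-1)/d\rceil$. Let $\bD_0,\ldots,\bD_d$ be the configuration \eqref{eq:standard} for $r=k-1$, with $A$ and $Y$ chosen uniformly in $X$, and let $\boldsymbol U=A\cup Y$. Each $\bD_j$ is uniform. Given $\bD_j$, each point of $X\setminus\bD_j$ lies in $\boldsymbol U$ with probability $u/(|X|-k+1)\le2\rho$.

Suppose that $v(\bD_0)\ne v(\bD_1)$ and that no $v(\bD_j)$ lies in $\boldsymbol U\cup\{0\}$. Then the sets $\bD_j\cup\{v(\bD_j)\}\in\f$ have empty intersection and at most $(d-1)+(d+1)$ exceptional points, which is impossible. Hence
\[
\Pr[v(\bD_0)\ne v(\bD_1)]\le(d+1)\big(\Pr[v(\bD)=0]+2\rho\Pr[v(\bD)\in X]\big).
\]

Call $D,D'\in\binom{X}{k-1}$ adjacent if $|D\setminus D'|=u$, so that $(\bD_0,\bD_1)$ is a uniform adjacent pair. If $|D\setminus D'|\le u$, then $D$ and $D'$ have a common neighbor: take $k-1-u$ points of $D\cap D'$ and $u$ points outside $D\cup D'$. Since $du\ge k-1$, any two sets are joined by a walk of length $2d$. Choose such a walk from $\bD$ to $\bD'$, and apply a uniformly random permutation of $X$ to it. Its ends remain independent and uniform, and each step becomes a uniform adjacent pair. A union bound over the steps completes the proof.
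\end{proof}

\subsection{Proof of Proposition \ref{prop:small}}

We choose $C_1$ large, and then $\rho_0$ and $\delta$ small. The implied constants below do not depend on $C_1$. Since $n\ge1/\rho$, we may assume that
\[
t\ge2d,\qquad t\rho'\le\tfrac12,\qquad t^2\le\tfrac12(n-2k).
\]
In particular,
\begin{equation}\label{eq:tail}
\sum_{2\le i\le t}(i\rho')^i\le(\rho')^2\sum_{i\ge2}i^22^{2-i}=O(\rho^2).
\end{equation}

For a $2k$-set $S$, let $\cA_S\subseteq\binom Sk$ consist of the members of $\f$ that are movable in $(\f,S)$. We claim that
\begin{equation}\label{eq:movable}
\mu(\cA_S)<\rho/L .
\end{equation}
Otherwise, apply Proposition \ref{prop:near} with every $\g_j$ equal to $\cA_S$, so that $\ell\le2+(d+1)(L+\log L)$. Part (1), or part (2) if $d=2$, gives members of $\cA_S$ with at most $t$ exceptional points. Moving one of them contradicts the assumption that $\f$ is $t$-free.

\textbf{Finding the star.} Assume that $\mu(\f)\ge(1-\delta)\rho$, and take $X=[n]$. Apply Lemma \ref{lem:order} with $\h=\f$. For $i=1$, a critical pair $(D,W)$ has $v(D)\ne0$. For $i\ge2$, we bound the probability of being critical by $1$. With \eqref{eq:tail} and \eqref{eq:movable}, this gives
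\[
(1-\delta)\rho\le\mu(\f)\le\frac\rho L+\rho'\Pr[v(\bD)\ne0]+O(\rho^2),
\]
where $\bD$ is uniform in $\binom{[n]}{k-1}$. Thus $\Pr[v(\bD)=0]\le\delta+O(1/L)$. Lemma \ref{lem:shadow} now gives $\Pr[v(\bD)\ne v(\bD')]\le\frac14$. So $v$ takes some value with probability at least $\frac34$, and this value is not $0$. Relabel it as $1$. Then at least $\frac34\binom{n}{k-1}$ members of $\f$ contain $1$, so $\beta\le\frac14$.

From now on $X=[n]\setminus\{1\}$, and $v$ refers to the new labeling. Thus a set $D\in\binom{X}{k-1}$ lies in $\cM$ exactly when $v(D)\ne1$. Let $z$ be the proportion of sets $D\in\binom{X}{k-1}$ with $v(D)=0$. Lemma \ref{lem:shadow} gives $\beta\le2\beta(1-\beta)\le2d(d+1)(z+2\rho\beta)$. Since $\rho$ is small,
\begin{equation}\label{eq:z}
z\ge c_1\beta,\qquad\text{where }c_1=\frac{1}{4d(d+1)} .
\end{equation}

\textbf{Counting the sets that are not movable.} Apply Lemma \ref{lem:order} to $\h=\f$ or to $\h=\cB$, with $i\le t$. Let $(D,W)$ be a critical pair, arising from $A=D\cup I$. Consider a $(k-1)$-set $B$ with $D\subseteq B\subseteq X\setminus W$. If $B\cap I=\varnothing$, then both $B$ and $B\cup\{1\}$ meet $A\cup W$ exactly in $D$. For either choice of $\h$, it follows that $B\in\cM$.

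A uniformly random such $B$ meets $I$ with probability at most $t^2/(n-2k)\le\frac12$. Moreover, if $(D,W)$ is uniformly random, then $B$ is uniform in $\binom{X}{k-1}$. Hence
\begin{equation}\label{eq:critical}
\Pr[(\bD,\bW)\text{ is critical}]\le2\beta .
\end{equation}
When $\h=\f$ and $i=1$, a critical pair has $D\in\cM$ and $v(D)\ne0$, so the bound improves to $\beta-z$.

Let $\bS$ be uniform in $\binom{X}{2k}$. Taking $\h=\f$ and using \eqref{eq:tail} and \eqref{eq:z}, we obtain
\begin{equation}\label{eq:alpha}
\alpha\le\E\mu(\cA_{\bS})+(1-c_1)\rho'\beta+O(\rho^2\beta).
\end{equation}
Let $\cM_S$ consist of the $(k-1)$-subsets of $S$ that lie in $\cM$, or lie in $\cB$ but are not movable in $(\cB,S)$. Taking $\h=\cB$ in Lemma \ref{lem:order} and \eqref{eq:critical}, we obtain
\begin{equation}\label{eq:MS}
\E\mu(\cM_{\bS})\le\beta+O(\rho\beta)\le2\beta .
\end{equation}

\textbf{Counting the movable sets.} We claim that every $S\in\binom{X}{2k}$ satisfies
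\begin{equation}\label{eq:local}
\mu(\cA_S)\le\frac{2\rho}{L}\,\mu(\cM_S).
\end{equation}
Suppose not. Then $\cA_S\ne\varnothing$, and $\mu(\cM_S)<\frac12$ by \eqref{eq:movable}. Corollary \ref{cor:unbalanced}, applied on the ground set $S$, gives constants $C',c'>0$ depending only on $d$ such that
\[
\mu(\cA_S)\le C'\mu(\cM_S)^{1+c'}\le C'\Big(\frac{L}{2\rho}\mu(\cA_S)\Big)^{1+c'} .
\]
Hence $\log(1/\mu(\cA_S))=O(L)$.

Apply Proposition \ref{prop:near} with $\g_0=\cA_S$ and $\g_1=\cdots=\g_d=\binom{S}{k-1}\setminus\cM_S$. It gives sets $A,B_1,\ldots,B_d$ with $O(L)$ exceptional points, and with $O(L^{2/3})$ exceptional points if $d=2$. In both cases this number is at most $t$. Move $B_1$ within $\cB$, and then add the point $1$ to each $B_j$. This point lies in exactly $d$ of the sets. We obtain $d+1$ members of $\f$ with empty intersection and at most $t$ exceptional points, a contradiction. This proves \eqref{eq:local}.

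Combining \eqref{eq:alpha}, \eqref{eq:MS} and \eqref{eq:local} gives $\alpha\le(1-c_1+O(1/L))\rho\beta\le(1-c_1/2)\rho\beta$, as required. \qed

\section{Proof of the exact and stability results when $k$ is linear in $n$}

\begin{prop}\label{prop:linear}
For each $\zeta>0$ there exist $t,n_0,\delta>0$ with the following property. If $n\ge n_0$ and $\zeta\le\rho\le\frac{d}{d+1}$, then every $t$-free family $\f\subseteq\binom{[n]}{k}$ satisfies \eqref{eq:goal}, with $c=\frac12$, after relabeling $[n]$.
\end{prop}

We deduce this from a rough form of stability.

\begin{prop}\label{prop:rough}
For all $\zeta,\epsilon>0$ there exist $t,n_0,\delta>0$ with the following property. Let $n\ge n_0$ and $\zeta\le\rho\le\frac{d}{d+1}$. If $\f\subseteq\binom{[n]}{k}$ is $t$-free and $\mu(\f)\ge(1-\delta)\rho$, then $\mu(\f\setminus\cS)\le\epsilon$ for some star $\cS$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop:linear}]
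Apply Proposition \ref{prop:rough} with a small $\epsilon=\epsilon(d,\zeta)$. We may assume that $\delta\le\epsilon$, that $t\ge d$, and that the star is centered at $1$. Then $\beta\le\epsilon+\epsilon/\zeta$. Since $n\ge k+\lceil k/d\rceil$, Corollary \ref{cor:unbalanced} applies to $\cA$ and $\cM$. It gives $\alpha\le C\beta^{1+c}\le\frac12\rho\beta$, provided that $\epsilon$ is small enough.
\end{proof}

\subsection{Regular families contain a cluster with boundedly many exceptional points}

Call a family $\f$ \emph{$\delta$-regular} if $|\mu(\f_J^B)-\mu(\f)|\le\delta$ whenever $|J|\le\lceil1/\delta\rceil$ and $B\subseteq J$.

\begin{lem}\label{lem:regular}
For all $\zeta,\epsilon>0$ there exist $\delta,t,N_0>0$ with the following property. Let $|X|=N\ge N_0$ and $\zeta\le\rho\le\frac{d}{d+1}-\zeta$. For $j=0,\ldots,d$, let $\f_j\subseteq\binom{X}{r_j}$ be $\delta$-regular, with $\mu(\f_j)\ge\epsilon$ and $|r_j/N-\rho|\le\delta$. Then there are sets $A_j\in\f_j$ with empty intersection and at most $t$ exceptional points.
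\end{lem}

\begin{proof}
Put $\theta=\frac{\zeta}{6d}$ and $\tau=\theta\zeta/20$. Choose $\Lambda>0$ with
\begin{equation}\label{eq:Lambda}
(\zeta/2)^{d+1}(1+\theta/2)^\Lambda\ge2,
\end{equation}
and let $\kappa=(\epsilon/2)^{(d+1)\Lambda}$. We then choose an integer $m_0$ large, then $\delta$ small, and then $N_0$ large. In this proof, implied constants depend only on $d,\zeta,\epsilon$, and $o(1)$ refers to $m_0\to\infty$.

\textbf{Setting aside the influential points.} Take any $m_0$-set $J_1\subseteq X$. Let $X_0=X\setminus J_1$ and $\g_0=(\f_0)_{J_1}^\varnothing$. By regularity, $\mu(\g_0)\ge\epsilon/2$. Let $\bA_0$ be uniform in $\g_0$, and let $\boldsymbol U$ be uniform in $\binom{X_0}{r_0}$. For $V\subseteq X_0$, let $\Delta(V)$ be the relative entropy of the law of $\bA_0\cap V$ with respect to that of $\boldsymbol U\cap V$. Then $0\le\Delta(V)\le\log(2/\epsilon)$.

Start with a set $V$ that omits exactly $m_0$ points of $X_0$. As long as some $y\in V$ has $\Delta(V)-\Delta(V\setminus\{y\})>1/m_0$, delete it from $V$. At the end, the set $J_0=X_0\setminus V$ satisfies $m_0\le|J_0|\le m_0(1+\log(2/\epsilon))$.

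For $y\in V$, let $\tilde p_y$ be the probability that $y\in\bA_0$ given $\bA_0\cap(V\setminus\{y\})$, and let $\tilde q_y$ be the density of $\bA_0$ in $J_0\cup\{y\}$. The chain rule gives
\[
\E\KL(\tilde p_y\|\tilde q_y)=\Delta(V)-\Delta(V\setminus\{y\})\le1/m_0 .
\]
The law of $\bA_0$ is at most $2/\epsilon$ times that of $\boldsymbol U$, so \eqref{eq:hoeffding} gives $\E(\tilde q_y-\rho)^2=O(1/m_0)$. By Pinsker's inequality,
\begin{equation}\label{eq:influence}
\E(\tilde p_y-\rho)^2=O(1/m_0)\qquad\text{for every }y\in V.
\end{equation}

Let $X_1=X\setminus J_0$ and $\g_1=(\f_1)_{J_0}^\varnothing$. For $j\ge2$ let $X_j=X$ and $\g_j=\f_j$. For every $j$ we now have
\[
\mu(\g_j)\ge\epsilon/2,\qquad V\subseteq X_j,\qquad|X_j\setminus V|\ge m_0,\qquad\big|r_j/|X_j|-\rho\big|\le2\delta .
\]
Since $X_0\cap X_1=V$, a common point of sets $A_j\in\g_j$ must lie in $V$.

\textbf{The coupling.} Fix any order of $V$, and run the following sequential coupling of $\g_0,\ldots,\g_d$. If $|p_{j,i}-\rho|\le\theta$ for all $j$, use Lemma \ref{lem:tight} at step $i$. Otherwise call the step \emph{bad}, and draw the $d+1$ bits independently.

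Let $E_{j,i}$ be the event that $|p_{j,i}-\rho|>\tau$. Call step $i$ \emph{blocked} if $|q_{j,i}-\rho|>\tau$ for some $j$, or if both $E_{0,i}$ and $E_{1,i}$ hold. Whether a step is bad, and whether it is blocked, is known before the step is taken.

\textbf{Blocked steps are unlikely.} By \eqref{eq:hoeffding}, for each $j$,
\begin{equation}\label{eq:qdev}
\sum_{i\le|V|}\Pr\big[|q_{j,i}-\rho|>\tau/2\big]\le\frac4\epsilon\sum_{m\ge m_0}e^{-\tau^2m/8}=o(1).
\end{equation}
Together with \eqref{eq:chain}, this gives $\sum_{i\le|V|}\Pr[E_{j,i}]=O(1)$. If $y$ is the $i$th point of $V$, then $p_{0,i}$ is a conditional expectation of $\tilde p_y$. So \eqref{eq:influence} and Jensen's inequality give $\Pr[E_{0,i}]=O(1/m_0)$ for every $i\le|V|$.

At every step, the bits of $\bA_0$ and $\bA_1$ satisfy the hypothesis of Lemma \ref{lem:twopoint} with $\eta=\frac{\zeta}{2d}$. The event $E_{j,i}$ depends only on $\bA_j$. Hence, for fixed $i$, the $\gamma$th power of the product of the conditional probabilities of $E_{0,i}$ and $E_{1,i}$ is a supermartingale. It follows that $\Pr[E_{0,i}\cap E_{1,i}]\le(\Pr[E_{0,i}]\Pr[E_{1,i}])^\gamma$. By the Cauchy--Schwarz inequality,
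\[
\sum_{i\le|V|}\Pr[E_{0,i}\cap E_{1,i}]\le O\big(m_0^{1/2-\gamma}\big)\sum_{i\le|V|}\sqrt{\Pr[E_{0,i}]\Pr[E_{1,i}]}=o(1).
\]
With \eqref{eq:qdev}, this shows that for large $m_0$ the probability that some step is blocked is at most $\kappa/3$.

\textbf{A density increment.} This step is in the spirit of Frankl and R\"odl \cite{FR}. Let $V_i$ consist of the first $i$ points of $V$, and put
\[
G_i=\prod_{j=0}^d\mu\big((\g_j)_{V_i}^{\bA_j\cap V_i}\big)\le1 .
\]
By Bayes' rule, step $i$ multiplies the $j$th factor by $p_{j,i}/q_{j,i}$ if $x_{j,i}=1$, and by $(1-p_{j,i})/(1-q_{j,i})$ otherwise. Let $h_i$ be the number of bad steps among the first $i$, and define
\[
M_i=G_i^\Lambda\,2^{-h_i}\,\mathbf 1[\bA_0\cap\cdots\cap\bA_d\cap V_i=\varnothing].
\]
We claim that $M_i$, stopped just before the first blocked step, is a submartingale. Condition on the history before an unblocked step $i$, and write $p_j,q_j,x_j$ for $p_{j,i},q_{j,i},x_{j,i}$.

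If the step is not bad, it creates no common point. The expectation of $\log(G_i/G_{i-1})$ is $\sum_j\KL(p_j\|q_j)\ge0$, so the claim follows from Jensen's inequality.

If the step is bad, choose $j^*\in\{0,1\}$ with $|p_{j^*}-\rho|\le\tau$, and $j'$ with $|p_{j'}-\rho|>\theta$. Then $j'\ne j^*$. Consider the outcome in which $x_{j^*}=0$ and, for $j\ne j^*$, $x_j=1$ exactly when $p_j\ge q_j$. It creates no common point. The number $p_{j^*}$ and all the $q_j$ lie in $[\zeta/2,1-\zeta/2]$, so this outcome has probability at least $(\zeta/2)^{d+1}$. It multiplies the factor of index $j'$ by at least $1+\theta-\tau$, the factor of index $j^*$ by at least $1-4\tau/\zeta$, and every other factor by at least $1$. Hence
\[
G_i/G_{i-1}\ge(1+\theta-\tau)(1-\theta/5)\ge1+\theta/2 .
\]
By \eqref{eq:Lambda}, this outcome alone contributes at least $M_{i-1}$ to the conditional expectation of $M_i$. The claim follows.

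The stopped process is bounded by $1$, and $M_0\ge\kappa$. Choose $h$ with $2^{-h}\le\kappa/3$. Then
\[
\kappa\le\Pr[\text{some step is blocked}]+2^{-h}+\Pr\big[\bA_0\cap\cdots\cap\bA_d=\varnothing\text{ and }h_{|V|}\le h\big],
\]
so the last event has positive probability. Every exceptional point comes from a bad step or lies in $J_0\cup J_1$. The lemma follows with $t=h+m_0(2+\log(2/\epsilon))$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:rough}}

We need three known results. The first two are also the inputs to \cite[Section 4]{Li}, where they are quoted.

\begin{thm}[Ellis, Keller and Lifshitz \cite{EKL1}]\label{thm:reg}
For all $\delta,\epsilon,\zeta>0$ there is $j_0$ with the following property. If $n$ is sufficiently large, $\zeta\le k/n\le1-\zeta$ and $\f\subseteq\binom{[n]}{k}$, then there are a set $J$ with $|J|\le j_0$ and a family $\g$ of subsets of $J$ such that:
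\begin{enumerate}
\item for every $B\in\g$, the family $\f_J^B$ is $\delta$-regular and $\mu(\f_J^B)>\epsilon/2$;
\item the junta $\langle\g\rangle=\{A\in\binom{[n]}{k}:A\cap J\in\g\}$ satisfies $\mu(\f\setminus\langle\g\rangle)\le\epsilon$.
\end{enumerate}
\end{thm}

\begin{thm}[\cite{EKL2,KL}]\label{thm:franklstab}
For all $\zeta,\epsilon>0$ there is $\delta>0$ with the following property. Let $n$ be sufficiently large and $\zeta\le k/n\le\frac{d}{d+1}-\zeta$. If $\h\subseteq\binom{[n]}{k}$ is $(d+1)$-wise intersecting and $|\h|\ge(1-\delta)\binom{n-1}{k-1}$, then $\mu(\h\setminus\cS)\le\epsilon$ for some star $\cS$.
\end{thm}

In the next statement, $x_i$ is the function on $\binom{[n]}{k}$ that indicates whether a set contains $i$.

\begin{thm}[Filmus \cite{Fi1}]\label{thm:fkn}
For all $\zeta,\epsilon>0$ there is $\omega>0$ with the following property. Let $n$ be sufficiently large and $\zeta\le k/n\le1-\zeta$. If $g\colon\binom{[n]}{k}\to\{0,1\}$ has mean square distance at most $\omega$ from an affine function of $x_1,\ldots,x_n$, then $g$ agrees with one of the functions $0$, $1$, $x_i$, $1-x_i$ outside a family of measure at most $\epsilon$.
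\end{thm}

\begin{proof}[Proof of Proposition \ref{prop:rough}]
Put $\rho_1=\frac{d}{d+1}-\frac{1}{2d(d+1)}\ge\frac7{12}$. We may assume that $\zeta\le\frac{1}{2d(d+1)}$ and that $\epsilon$ is small in terms of $d$.

\textbf{The case $\rho\le\rho_1$.} Let $\epsilon'>0$ be small. Take $\delta',t'$ from Lemma \ref{lem:regular}, applied with $\zeta$ and $\epsilon'/2$. Apply Theorem \ref{thm:reg} with $\delta',\epsilon',\zeta$, and put $t=t'+j_0$.

Suppose that $B_0,\ldots,B_d\in\g$ have empty intersection. For large $n$, Lemma \ref{lem:regular} gives sets $A_j\in\f_J^{B_j}$ with empty intersection and at most $t'$ exceptional points. The sets $A_j\cup B_j$ then contradict the assumption that $\f$ is $t$-free. So $\langle\g\rangle$ is $(d+1)$-wise intersecting. Its size is at least $(1-\delta-\epsilon'/\zeta)\binom{n-1}{k-1}$. If $\delta$ and $\epsilon'$ are small enough, Theorem \ref{thm:franklstab} gives a star $\cS$ with $\mu(\f\setminus\cS)\le\epsilon'+\mu(\langle\g\rangle\setminus\cS)\le\epsilon$.

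\textbf{The case $\rho\ge\rho_1$.} Here $t=d$ suffices, and $o(1)$ refers to $n\to\infty$. Let $(\bA,\bB)$ be a uniform pair of $k$-sets with $|\bA\setminus\bB|=\lceil k/d\rceil$, and let $T$ be the operator $Tg(A)=\E[g(\bB)\mid\bA=A]$. Let $g$ be the indicator of $\f$, and write $\mu=\mu(\f)$. If $A\in\f$, then one of the last $d$ sets in \eqref{eq:standard} is not in $\f$. Choosing $Y$ at random, we get
\begin{equation}\label{eq:upperT}
\langle g,Tg\rangle\le\frac{d-1}{d}\mu .
\end{equation}

We recall the standard orthogonal decomposition $V_0\oplus\cdots\oplus V_{n-k}$ of the functions on $\binom{[n]}{k}$ (see \cite{Fi2}). The space $V_0$ consists of the constants, $V_0\oplus V_1$ consists of the affine functions, and $V_r$ contains $\chi_r=\prod_{i\le r}(x_{2i-1}-x_{2i})$. Since $T$ commutes with permutations of $[n]$, it acts on $V_r$ as the scalar
\[
\lambda_r=\E[\chi_r(\bA)\chi_r(\bB)]\big/\E\chi_r^2 .
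\]
Any fixed number of coordinates of $(\bA,\bB)$ are asymptotically independent. So for fixed $r$,
\[
\lambda_r=\lambda^r+o(1),\qquad\text{where }\lambda=1-\frac{1}{d(1-\rho)}\in\Big[-\frac1d,-\frac1{2d+1}\Big].
\]
For large $r$ we use Lemma \ref{lem:slice}. The function $\chi_r$ takes values in $\{0,\pm1\}$. For fixed $r_0$ and all $r\ge r_0$, its support lies in that of $\chi_{r_0}$, which has measure at most $2^{-r_0}+o(1)$. Applying the lemma to the support of $\chi_r$ gives $|\lambda_r|\le C(2^{-r_0}+o(1))^{2\gamma-1}$. Taking $r_0$ and then $n$ large, we conclude that $\lambda_r\ge\lambda/2$ for every $r\ge2$.

Let $\omega$ be the mean square distance of $g$ from $V_0\oplus V_1$. Then
\[
\langle g,Tg\rangle\ge\mu^2+\lambda\mu(1-\mu)+\frac{|\lambda|}{2}\omega-o(1).
\]
Comparing with \eqref{eq:upperT} and substituting the value of $\lambda$ gives
\[
\frac{|\lambda|}{2}\omega\le\frac{\mu(\rho-\mu)}{d(1-\rho)}+o(1).
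\]
Since $\mu\ge(1-\delta)\rho$, it follows that $\mu\le\rho+o(1)$ and $\omega=O(\delta)+o(1)$. For small $\delta$ and large $n$, Theorem \ref{thm:fkn} applies. The mean of $g$ is close to $\rho\in[\frac7{12},\frac{d}{d+1}]$, which rules out the functions $0$, $1$ and $1-x_i$. So $\mu(\f\triangle\cS)\le\epsilon$ for some star $\cS$.
\end{proof}

\section{Proof of Theorems \ref{thm:main}, \ref{thm:katona} and \ref{thm:stability}}

\begin{proof}[Proof of Theorem \ref{thm:tech}]
We verify \eqref{eq:goal}. For $\rho\le\rho_0$ use Proposition \ref{prop:small}. For $\rho\ge\rho_0$ use Proposition \ref{prop:linear} with $\zeta=\rho_0$. The latter only needs $n$ and $t$ to exceed constants depending on $d$. This holds for large $k_0$ and $C$, because $L\ge\log\frac{d+1}{d}$, and $\log L\ge\log\log3>0$ when $n\ge3k$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:stability}]
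Let $C',c,k_0$ be the constants of Theorem \ref{thm:tech}, and let $C\ge d^2C'$ be large. Suppose first that $k\ge CL$. Then $k\ge k_0$, and $t=C'L$ is less than $k/(d-1)^2$. By Lemma \ref{lem:free}, $\f$ is $t$-free. Hence $c|\f\triangle\cS|\le\binom{n-1}{k-1}-|\f|$ for some star $\cS$, which gives both theorems. If $k<CL$, then $s\ge2k$, and Theorem \ref{thm:main} follows from Theorem \ref{thm:currier}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:katona}]
\textbf{The upper bound.} Let $t=L/\log\varphi+C\log L$, where $C$ is so large that Theorem \ref{thm:tech} applies and $t\ge k_0$. If $t\ge k$, then $s^*\le2k\le\frac32k+\frac t2$ by Theorem \ref{thm:currier}. If $t<k$, then $s^*\le\frac32k+\frac t2$ by Lemma \ref{lem:free} and Theorem \ref{thm:tech}.

\textbf{The lower bound.} We combine two constructions of Frankl: the odd bipartite hypergraph \cite{Fr90} and the standard $3$-wise $t$-intersecting families \cite{Fr87}. Since $s^*\ge\frac32k$, we may assume that $L$ is large and $k\ge10L$. By \eqref{eq:golden}, the number $K=\KL(\psi\|\frac12)$ equals $(3\psi-2)\log\varphi$, which exceeds $\frac15$. Put
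\[
m=\Big\lfloor\frac{L-2\log L}{K}\Big\rfloor\le5L,\qquad m'=\big\lceil m(1-2e^{-k/m})\big\rceil,\qquad w=\lfloor\psi m'\rfloor .
\]
Then $m/2\le m'\le m$ and $\frac12\le w/m'\le\psi$.

Give each point of $[n]$ a uniformly random color from $[m]$, and mark it with probability $\frac12$, all independently. Let $X_i$ be the set of marked points of color $i$, and define
\[
\f=\Big\{A\in\binom{[n]}{k}:|A\cap X_i|\text{ is odd for at least }w\text{ indices }i\in[m]\Big\}.
\]
Fix a $k$-set $A$. The expected number of colors missing from $A$ is at most $me^{-k/m}$. So with probability at least $\frac12$, at least $m'$ colors appear on $A$. Given the coloring, the parities of $|A\cap X_i|$ for these colors are independent and uniform. Therefore
\[
\Pr[A\in\f]\ge\frac12\binom{m'}{w}2^{-m'}\ge\frac{e^{-m'\KL(w/m'\|1/2)}}{2(m'+1)}\ge\frac{e^{-mK}}{2(m+1)}\ge\frac{L^2}{2(m+1)}\cdot\frac kn>\frac kn .
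\]
Hence $|\f|>\binom{n-1}{k-1}$ for some choice of $X_1,\ldots,X_m$.

Let $A_0,A_1,A_2\in\f$ have empty intersection. For at least $3w-2m$ indices $i$, all three numbers $|A_j\cap X_i|$ are odd. Each such $X_i$ contains a point that lies in exactly one of the three sets. Counting incidences, their union has size at least $\frac32k+\frac12(3w-2m)$, and so $s^*$ is at least this large. Finally,
\[
3w-2m\ge(3\psi-2)m-6me^{-k/m}-3\ge\frac{L}{\log\varphi}-O\big(\log L+Le^{-k/(5L)}\big).\qedhere
\]
\end{proof}

\section{Open problems}

For $d\ge3$ we have determined $s^*-\frac{d+1}{d}k$ only up to a factor depending on $d$.

\begin{problem}
Let $d\ge3$. Does $\big(s^*(d,k,n)-\frac{d+1}{d}k\big)/\log(n/k)$ converge when $n/k$ and $k/\log n$ tend to infinity, and if so, to what limit? Can the constant in Theorem \ref{thm:main} be taken independent of $d$?
\end{problem}

When $k$ is a constant multiple of $\log n$, the two sides of Theorem \ref{thm:katona} no longer match asymptotically.

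\begin{problem}
For fixed $a>1$ and $k=\lfloor a\log n\rfloor$, determine the asymptotic value of $s^*(2,k,n)/k$.
\end{problem}

For $0<a\le1$ the value is $2$, by Example \ref{ex:partite} and Theorem \ref{thm:currier}. For large $a$, Theorem \ref{thm:katona} shows that every limit point is $\frac32+\frac{1}{2a\log\varphi}-O(e^{-a/5})$.

\end{document}
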